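\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fQ}{\mathfrak{Q}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Morse Index Theorem of Lagrangian Systems\\ by Completing Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Hu, Wu and Yang: the Morse index of a Lagrangian system under an arbitrary self-adjoint boundary condition exceeds the Dirichlet index by a Duistermaat triple index. We complete the square in one Hermitian form in two ways, and this produces the three terms in the definition of the triple index. No non-degeneracy is assumed.
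\end{abstract}

\bigskip
\noindent{\bf AMS Subject Classification:} 34B24, 37B30, 53D12, 15A63

\bigskip
\noindent{\bf Key Words.} Morse index, triple index, Lagrangian systems, self-adjoint boundary conditions, bordered Hermitian form

\section{Introduction}

This paper concerns the way in which the Morse index of a Lagrangian system depends on the boundary condition. Let $L$ be a $C^2$ Lagrangian on $[0,T]\times\R^{2n}$ with $L_{\dot x\dot x}>0$. The second variation of $\int_0^TL(t,x,\dot x)\,dt$ at a stationary point gives the Sturm--Liouville expression
\[
\cA x=-\dot y+Q^T\dot x+Rx,\qquad y=P\dot x+Qx .
\]
All we use about $P,Q,R$ is that they are continuous real $n\times n$ matrices with $P=P^T>0$ and $R=R^T$. We let $\cA$ act on
\[
E=\{x\in W^{1,2}([0,T],\C^n)\mid y\in W^{1,2}([0,T],\C^n)\},
\]
which is $W^{2,2}$ when $P$ and $Q$ are $C^1$.

Put $z=(y,x)$, and give $\C^{2n}$ the symplectic form $\omega((y,x),(y',x'))=\langle y,x'\rangle-\langle x,y'\rangle$. Inner products and Hermitian forms are linear in the first argument. The equation $\cA x=0$ is a linear Hamiltonian system for $z$. Its fundamental solution $\gamma(t)$ is symplectic, so the graph $Gr(\gamma(T))$ is a Lagrangian subspace of $(\C^{2n}\oplus\C^{2n},-\omega\oplus\omega)$. A self-adjoint boundary condition has the form
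\[
(z(0),z(T))\in\Lambda_0,
\]
where $\Lambda_0$ is any Lagrangian subspace of the same space. The Morse index $m^-(\Lambda_0)$ is the number of negative eigenvalues of $\cA$ under this condition, counted with multiplicity. The Dirichlet condition $x(0)=x(T)=0$ corresponds to $\Lambda_D=\Lambda_D^n\oplus\Lambda_D^n$, where $\Lambda^n_D=\C^n\oplus\{0\}$.

We give a new proof of the following result, in which $i$ is Duistermaat's triple index (Definition \ref{def:triple}).

\begin{thm}[Hu, Wu and Yang {\cite[Theorem 1.1]{HWY}}]\label{thm:main}
For every Lagrangian boundary condition $\Lambda_0$,
\[
m^-(\Lambda_0)-m^-(\Lambda_D)=i(Gr(\gamma(T)),\Lambda_0,\Lambda_D).
\]
\end{thm}

The same argument can be applied at one endpoint only.

\begin{cor}\label{cor:sep}
For all Lagrangian subspaces $\Lambda_s,\Lambda_e$ of $(\C^{2n},\omega)$,
\[
m^-(\Lambda_s\oplus\Lambda_e)-m^-(\Lambda_s\oplus\Lambda_D^n)=i(\gamma(T)\Lambda_s,\Lambda_e,\Lambda_D^n).
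\]
\end{cor}

\begin{rem}
Morse's classical focal point theorem \cite{M} (see also \cite{He,D}) says that $m^-(\Lambda_s\oplus\Lambda^n_D)=\sum_{0<t<T}\dim(\gamma(t)\Lambda_s\cap\Lambda_D^n)$. Substituting this in Corollary \ref{cor:sep} gives \cite[Theorem 1.4]{HWY}.
\end{rem}

Duistermaat \cite{D} introduced the triple index in order to relate Morse and Maslov indices. The proof of Theorem \ref{thm:main} in \cite{HWY} has three stages. It first establishes a formula for the index of a Hermitian form restricted to a subspace of finite codimension, of the kind found in \cite{He,BTZ}. It then verifies the hypothesis of that formula by Fredholm theory. Finally it recognizes the outcome as a triple index by means of the identity
\begin{equation}\label{eq:ZWZ}
i(\alpha,\beta,\kappa)=m^+(\fQ(\alpha,\beta;\kappa))+\dim(\alpha\cap\kappa)-\dim(\alpha\cap\beta\cap\kappa)
\end{equation}
of Zhou, Wu and Zhu \cite[Lemma 3.13]{ZWZ}. This scheme was carried over to singular operators in \cite{HPW} and to quantum graphs in \cite{GPW}. Portaluri and Wu \cite[Section 2]{PW} recently gave a short direct treatment of the Neumann case, which splits off the Dirichlet kernel by Fredholm theory and again appeals to \eqref{eq:ZWZ}. Berkolaiko, Cox, Latushkin and Sukhtaiev \cite{BCLS1} treat self-adjoint extensions of an abstract symmetric operator, using the Maslov index and the Krein resolvent formula. A related comparison theorem for optimal control problems is in \cite{ABB}.

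Our proof rests on one observation. The definition of the triple index involves an auxiliary Lagrangian subspace $\delta$ transversal to the three given ones, and here $\delta$ is a \emph{non-degenerate Robin boundary condition}. So we compare both $\Lambda_0$ and $\Lambda_D$ with $\delta$, instead of with each other. Each comparison takes two linear substitutions in a single Hermitian form, and the difference of the two results is the definition of the triple index. We need no restriction formula, no analysis of the Dirichlet kernel, no Maslov index, and no property of the triple index such as \eqref{eq:ZWZ}. The only analysis is the usual variational description of the Morse index, whose proof we include.

The tools are classical. Computing the inertia of a block form from its two Schur complements goes back to Haynsworth \cite{Ha}; see \cite{CC,Ma} for bordered matrices and \cite{BK} for operators. Comparing eigenvalue counts through a boundary map is familiar from Friedlander's work \cite{F}. The closest precedent for our computation is \cite{BCLS2}, where the triple index is expressed through Robin maps, and a related inertia identity for invertible matrices is derived from Haynsworth's formula. What we add is the use of the bordered form \eqref{eq:Phi}, based at $\delta$, to prove Theorem \ref{thm:main}.

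Section 2 recalls the triple index. Section 3 proves an algebraic version of the theorem and then applies it to $\cA$.

\section{The triple index of Lagrangian subspaces}

For a Hermitian form $h$ on a complex vector space we write $h[x]=h(x,x)$. Its index $m^-(h)\in\{0,1,\dots,\infty\}$ is the supremum of the dimensions of the subspaces on which $h$ is negative definite. The index is unchanged by an invertible linear substitution. It is also additive over orthogonal direct sums $X_1\oplus X_2$. In finite dimension this is Sylvester's law, and the general case follows because a finite dimensional subspace lies in some $F_1\oplus F_2$ with $F_j\subset X_j$ finite dimensional.

We work in $\C^d\oplus\C^d$ with the symplectic form
\[
\omega((p,q),(p',q'))=\langle p,q'\rangle-\langle q,p'\rangle ,
\]
and we set $D=\C^d\oplus\{0\}$ and $N=\{0\}\oplus\C^d$. A subspace is Lagrangian if it equals its $\omega$-orthogonal complement. Let $\alpha,\beta,\delta$ be Lagrangian with $\delta\cap\beta=\{0\}$. Each $a\in\alpha$ is uniquely $e+f$ with $e\in\delta$ and $f\in\beta$, and
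\[
\fQ(\alpha,\delta;\beta)[a]=\omega(e,f)
\]
defines a Hermitian form on $\alpha$.

\begin{defi}[\cite{D}, with the conventions of \cite{ZWZ,HWY}]\label{def:triple}
The triple index of Lagrangian subspaces $\alpha,\beta,\kappa$ is
\begin{equation}\label{eq:def}
i(\alpha,\beta,\kappa)=m^-(\fQ(\alpha,\delta;\beta))+m^-(\fQ(\beta,\delta;\kappa))-m^-(\fQ(\alpha,\delta;\kappa)),
\end{equation}
where $\delta$ is any Lagrangian subspace transversal to all three.
\end{defi}

It is well known that such $\delta$ exist and that the value does not depend on the choice. The proof below works for every choice of $\delta$.

A Lagrangian subspace $\alpha$ transversal to $N$ is the graph $\{(p,M_\alpha p)\}$ of a Hermitian matrix $M_\alpha$. For two such graphs, the splitting
\[
(p,M_\alpha p)=(0,(M_\alpha-M_\beta)p)+(p,M_\beta p)
\]
shows that $\fQ(\alpha,N;\beta)$ has matrix $M_\beta-M_\alpha$. Since $M_D=0$, the definition with $\kappa=D$ and $\delta=N$ reads (compare \cite[Theorem 1.4]{BCLS2})
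\begin{equation}\label{eq:chart}
i(\alpha,\beta,D)=m^-(M_\beta-M_\alpha)+m^-(-M_\beta)-m^-(-M_\alpha).
\end{equation}

\section{Morse index theorem}

\subsection{An abstract comparison theorem}

Let $H$ be a complex vector space, $b$ a Hermitian form on $H$, and $\tau:H\to\C^d$ a surjective linear map. No topology on $H$ is needed. For a Lagrangian subspace $\Lambda\subset\C^d\oplus\C^d$, put
\[
H_\Lambda=\{\xi\in H\mid (p,\tau\xi)\in\Lambda\text{ for some }p\},
\]
and define on $H_\Lambda$
\begin{equation}\label{eq:bL}
b_\Lambda(\xi,\eta)=b(\xi,\eta)-\langle p,\tau\eta\rangle,\qquad\text{where }(p,\tau\xi)\in\Lambda .
\end{equation}
If also $(p',\tau\eta)\in\Lambda$, then $\langle p,\tau\eta\rangle=\langle\tau\xi,p'\rangle$. Hence $b_\Lambda$ is well defined and Hermitian.

\begin{thm}\label{thm:abs}
Let $G$ be a Lagrangian subspace such that for each $(p,q)\in G$ there is $\zeta\in H$ with
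\begin{equation}\label{eq:J}
\tau\zeta=q,\qquad b(\zeta,\eta)=\langle p,\tau\eta\rangle\quad\text{for all }\eta\in H .
\end{equation}
Then $m^-(b_\Lambda)=m^-(b_D)+i(G,\Lambda,D)$ for every Lagrangian subspace $\Lambda$.
\end{thm}

\begin{proof}
Take a Lagrangian subspace $\delta$ transversal to $G$, $\Lambda$ and $D$. Being transversal to $D$, it equals $\{(Sq,q)\}$ for a Hermitian matrix $S$. Apply the symplectic map $(p,q)\mapsto(p-Sq,q)$ to all four subspaces, and replace $b(\xi,\eta)$ by $b(\xi,\eta)-\langle S\tau\xi,\tau\eta\rangle$. This preserves $D$, the forms $b_\Lambda$ and $b_D$, the hypothesis \eqref{eq:J}, and each term of \eqref{eq:def}. So we may assume that $\delta=N$.

Write $M=M_\Lambda$. We compute in two ways the index of the Hermitian form
\begin{equation}\label{eq:Phi}
\Phi[\xi,p]=b[\xi]-2\re\langle p,\tau\xi\rangle+\langle Mp,p\rangle,\qquad(\xi,p)\in H\oplus\C^d .
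\end{equation}

\medskip\noindent\emph{Completing the square in $\xi$.}
Let $\zeta_p$ satisfy \eqref{eq:J} for $(p,M_Gp)\in G$. By choosing it on a basis, we make $p\mapsto\zeta_p$ linear. Then $b(\zeta_p,\xi)=\langle p,\tau\xi\rangle$ and $b[\zeta_p]=\langle M_Gp,p\rangle$, so
\[
\Phi[\xi,p]=b[\xi-\zeta_p]+\langle(M-M_G)p,p\rangle .
\]
The substitution $(\xi,p)\mapsto(\xi-\zeta_p,p)$ is invertible. Therefore
\begin{equation}\label{eq:first}
m^-(\Phi)=m^-(b)+m^-(M-M_G).
\end{equation}

\medskip\noindent\emph{Completing the square in $p$.}
Let $K=\ker M$, so that $H_\Lambda=\tau^{-1}(K^\perp)$. Fix a linear map $\sigma:K\to H$ with $\tau\sigma v=v$. Every $\xi\in H$ is uniquely $\eta+\sigma v$ with $\eta\in H_\Lambda$ and $v\in K$. Define $u\in K^\perp$ and $r\in K$, both linear in $\xi$, by
\[
Mu=\tau\eta,\qquad \langle r,k\rangle=b(\eta+\tfrac12\sigma v,\sigma k)\quad\text{for all }k\in K,
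\]
and substitute $p=w+u+r$. The three terms of $\Phi$ become
\begin{align*}
b[\xi]&=b[\eta]+2\re\langle r,v\rangle,\\
-2\re\langle p,\tau\xi\rangle&=-2\re\langle w,Mu\rangle-2\langle u,Mu\rangle-2\re\langle w+r,v\rangle,\\
\langle Mp,p\rangle&=\langle Mw,w\rangle+2\re\langle w,Mu\rangle+\langle u,Mu\rangle .
\end{align*}
Since $(u,\tau\eta)\in\Lambda$, we have $b_\Lambda[\eta]=b[\eta]-\langle u,Mu\rangle$. Adding the three lines gives
\[
\Phi[\xi,p]=b_\Lambda[\eta]+\langle Mw,w\rangle-2\re\langle w,v\rangle .
\]
The substitution $(\xi,p)\mapsto(\eta,v,w)$ is a bijection onto $H_\Lambda\oplus K\oplus\C^d$, because for fixed $\xi$ the map $p\mapsto w$ is a translation. Splitting $w$ along $K^\perp\oplus K$, the last two terms form the orthogonal sum of $M|_{K^\perp}$ and the form $\left[\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right]$ on $K\oplus K$. Their index is thus $m^-(M)+\dim K=d-m^-(-M)$. Therefore
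\begin{equation}\label{eq:second}
m^-(\Phi)=m^-(b_\Lambda)+d-m^-(-M).
\end{equation}

\medskip
Equating \eqref{eq:first} and \eqref{eq:second}, we obtain
\[
m^-(b_\Lambda)=m^-(b)-d+m^-(M_\Lambda-M_G)+m^-(-M_\Lambda).
\]
The same computation applies to $D$ in place of $\Lambda$, with $M_D=0$, and gives
\[
m^-(b_D)=m^-(b)-d+m^-(-M_G).
\]
By \eqref{eq:chart}, the right-hand sides differ by $i(G,\Lambda,D)$.
\end{proof}

\subsection{Application to Lagrangian systems}

Let $H=W^{1,2}([0,T],\C^n)$, and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. Put
\[
I(\xi,\eta)=\int_0^T\big(\langle P\dot\xi+Q\xi,\dot\eta\rangle+\langle Q^T\dot\xi+R\xi,\eta\rangle\big)\,dt,
\qquad \tau\xi=(\xi(0),\xi(T)).
\]
The form $I$ is Hermitian, and $\tau$ maps $H$ onto $\C^{2n}$. For $x\in E$ let $\pi x=(-y(0),y(T))$. Integration by parts gives
\begin{equation}\label{eq:Green}
I(x,\eta)=(\cA x,\eta)+\langle\pi x,\tau\eta\rangle,\qquad x\in E,\ \eta\in H .
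\end{equation}
We record the boundary data $(z(0),z(T))$ as the pair $(\pi x,\tau x)$. This identifies $(\C^{2n}\oplus\C^{2n},-\omega\oplus\omega)$ with the symplectic space of Section 2 for $d=2n$, and $\Lambda_D$ with $D$. Let $I_\Lambda$ be the form \eqref{eq:bL} for $b=I$. The next lemma is the classical variational principle.

\begin{lem}\label{lem:var}
For every Lagrangian subspace $\Lambda$ we have $m^-(\Lambda)=m^-(I_\Lambda)<\infty$.
\end{lem}

\begin{proof}
The matrix $P$ is uniformly positive, and $|\tau\xi|^2\le\varepsilon\|\dot\xi\|^2+C_\varepsilon\|\xi\|^2$ for every $\varepsilon>0$. So for large $c$, the form $I_\Lambda+c(\cdot,\cdot)$ is an inner product on $H_\Lambda$ equivalent to that of $W^{1,2}$. With respect to it, $(\cdot,\cdot)$ is represented by a compact positive injective operator. By the spectral theorem, $H_\Lambda$ has an orthonormal basis of solutions of
\begin{equation}\label{eq:weak}
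I_\Lambda(\xi,\eta)=\lambda(\xi,\eta)\quad\text{for all }\eta\in H_\Lambda,
\end{equation}
with eigenvalues $\lambda$ tending to $+\infty$. This basis diagonalizes $I_\Lambda$. Hence $m^-(I_\Lambda)$ is the finite number of negative eigenvalues of \eqref{eq:weak}.

It remains to see that $\xi\in H_\Lambda$ solves \eqref{eq:weak} if and only if $\xi\in E$, $\cA\xi=\lambda\xi$ and $(\pi\xi,\tau\xi)\in\Lambda$. The ``if'' part follows from \eqref{eq:Green}. Conversely, testing \eqref{eq:weak} with compactly supported $\eta$ shows that $P\dot\xi+Q\xi$ has weak derivative $Q^T\dot\xi+R\xi-\lambda\xi\in L^2$. Thus $\xi\in E$ and $\cA\xi=\lambda\xi$. Choose $p$ with $(p,\tau\xi)\in\Lambda$. Then \eqref{eq:Green} and \eqref{eq:weak} give $\langle\pi\xi-p,\tau\eta\rangle=0$ for all $\eta\in H_\Lambda$. So $(\pi\xi-p,0)$ is $\omega$-orthogonal to $\Lambda$ and therefore lies in $\Lambda$. It follows that $(\pi\xi,\tau\xi)\in\Lambda$.
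\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The subspace $G=Gr(\gamma(T))$ consists of the pairs $(\pi\zeta,\tau\zeta)$ with $\cA\zeta=0$. By \eqref{eq:Green}, it satisfies \eqref{eq:J} for $b=I$. Theorem \ref{thm:abs} and Lemma \ref{lem:var} now give the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sep}]
We use Theorem \ref{thm:abs} with $d=n$. Take the space of those $\xi\in H$ for which $(y_0,\xi(0))\in\Lambda_s$ for some $y_0$, with the boundary map $\xi\mapsto\xi(T)$ and the form
\[
b(\xi,\eta)=I(\xi,\eta)+\langle y_0,\eta(0)\rangle .
\]
As in \eqref{eq:bL}, this form is well defined and Hermitian. By \eqref{eq:Green}, the solutions of $\cA\zeta=0$ with $z(0)\in\Lambda_s$ verify \eqref{eq:J} for $G=\gamma(T)\Lambda_s$. Moreover $b_\Lambda=I_{\Lambda_s\oplus\Lambda}$ for every Lagrangian subspace $\Lambda\subset\C^{2n}$, so Lemma \ref{lem:var} finishes the proof.
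\end{proof}

\begin{exam}
Let $\cA x=-\ddot x-x$, with $T$ equal to half the period of $\sin t$, and let $\Lambda_0$ be the Neumann condition. Both the Neumann and the Dirichlet problem are degenerate. The solution $a\cos t+c\sin t$ has boundary data $p=(-c,-c)$ and $q=(a,-a)$. Take $\delta=\{p=q\}$. In the coordinates $(p-q,q)$ we find
\[
M_{\Lambda_0}=-\begin{bmatrix}1&0\\0&1\end{bmatrix},\qquad M_G=-\frac12\begin{bmatrix}1&-1\\-1&1\end{bmatrix},
\]
so \eqref{eq:chart} gives $i(G,\Lambda_0,\Lambda_D)=1+0-0=1$. This agrees with the eigenvalues $k^2-1$, where $k\ge0$ for the Neumann condition and $k\ge1$ for the Dirichlet condition.
\end{exam}

\end{document}
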